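# A short proof of the approximate decomposition theorem for quasirandom hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehard and Joos proved that a typical uniform hypergraph, possibly multipartite and of polynomially small density, can be approximately decomposed into any family of spanning hypergraphs of bounded degree. Their packing also looks random to prescribed families of "testers". We give a short proof of the full theorem, using only the Birkhoff–von Neumann theorem and the inequalities of Hoeffding and Freedman. Each hypergraph is embedded completely before the next one is considered, and no embedding is ever revised. The proof also allows the proportion of uncovered edges to be polynomially small.

## 1. Introduction

### 1.1. The theorem of Ehard and Joos

Throughout, $k\ge2$, and a $k$-graph is a $k$-uniform hypergraph. The degree of a vertex is the number of edges containing it. We write $a=b\pm c$ for $|a-b|\le c$.

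Let $V=V_1\cup\dots\cup V_r$ be a partitioned set. The *type* of a subset of $V$ is the multiset of indices of the parts containing its elements. Fix a set $R$ of types of $k$-sets, and let $N_\rho$ be the number of $k$-subsets of $V$ of type $\rho$. This covers two cases at once.

- In the *partite case*, no type in $R$ repeats an index. Then $R$ is a $k$-graph on $[r]$, the reduced graph.
- In the *non-partite case*, $r=1$ and $R$ consists of the only type.

A *guest* is a $k$-graph $H$ with a vertex partition $X_1^H,\dots,X_r^H$ such that $|X_i^H|=|V_i|$ for all $i$ and every edge has its type in $R$. Let $e_\rho(H)$ be the number of its edges of type $\rho$. A *placement* of $U\subseteq V(H)$ is an injection $U\to V$ that maps $U\cap X_i^H$ into $V_i$ for each $i$.

Let $G$ be a $k$-graph on $V$, and let $\mathcal H$ be a finite family of guests on disjoint vertex sets. A *packing* of $\mathcal H$ into $G$ consists of placements $\phi_H$ of $V(H)$, for $H\in\mathcal H$, such that the $k$-graphs $\phi_H(H)$ are edge-disjoint subgraphs of $G$. We write $\phi$ for the union of the maps $\phi_H$.

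A *$t$-star* is a pair $(i,\mathcal S)$, where $i\in[r]$ and $\mathcal S$ is a set of at most $t$ subsets of $V$ of size $k-1$, such that adding $i$ to the type of any $S\in\mathcal S$ gives a type in $R$. The $k$-graph $G$ is *$(\varepsilon,t,d)$-typical* if every $t$-star satisfies
$$
\big|\{v\in V_i: S\cup\{v\}\in E(G)\text{ for all }S\in\mathcal S\}\big|=(1\pm\varepsilon)d^{|\mathcal S|}|V_i|.
$$

There are two kinds of *$\ell$-tester*.

- A *set tester* is a tuple $(W,Y_1,\dots,Y_m)$ with $m\le\ell$, where $W\subseteq V_i$ and $Y_j\subseteq X_i^{H_j}$ for some $i$ and distinct $H_1,\dots,H_m\in\mathcal H$.
- A *vertex tester* is a pair $(\omega,c)$. Here $c=(c_1,\dots,c_m)$ consists of distinct vertices $c_j\in V_{i_j}$, with $1\le m\le k-1$. The function $\omega$ gives a weight in $[0,\ell]$ to each tuple $(x_1,\dots,x_m)$ of distinct vertices $x_j\in X_{i_j}^H$, for each $H\in\mathcal H$. If $m\ge2$, this weight is zero unless the $x_j$ lie in a common edge.

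For a vertex tester, let $\|\omega\|$ be the sum of all the weights, and put
$$
\omega(\phi^{-1}(c))=\sum_{H\in\mathcal H}\omega\big(\phi_H^{-1}(c_1),\dots,\phi_H^{-1}(c_m)\big).
$$

The following statement combines the main theorem of Ehard and Joos [6, Theorem 1.5] with its non-partite version [6, Theorem 1.6].

**Theorem 1 (Ehard–Joos).** *For every $\alpha\in(0,1]$ there are $n_0,t\in\mathbb N$ and $\varepsilon>0$ such that the following holds for $n\ge n_0$, $k\le1/\alpha$ and $n^{-\varepsilon}\le d\le1$. Let $G$ be $(\varepsilon,t,d)$-typical, and let $\mathcal H$ be a family of at most $n^{k+1}$ guests of maximum degree at most $1/\alpha$. Assume one of the following.*

- *We are in the partite case, $r\le n^{\log n}$, $R$ has maximum degree at most $1/\alpha$, $|V_i|=(1\pm\varepsilon)n$ for all $i$, and $\sum_H e_\rho(H)\le(1-\alpha)dn^k$ for all $\rho\in R$.*
- *We are in the non-partite case, $|V|=n$, and $\sum_H e(H)\le(1-\alpha)e(G)$.*

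*Then, given at most $n^{2\log n}$ $\alpha^{-1}$-testers of each kind, there is a packing $\phi$ of $\mathcal H$ into $G$ for which they satisfy, respectively,*
$$
\Big|W\cap\bigcap_{j}\phi(Y_j)\Big|=\frac{|W||Y_1|\cdots|Y_m|}{n^m}\pm\alpha n,
\qquad
\omega(\phi^{-1}(c))=(1\pm\alpha)\frac{\|\omega\|}{n^m}\pm n^\alpha .
$$

### 1.2. Previous proofs

Kim, Kühn, Osthus and Tyomkyn [11] extended the blow-up lemma of Komlós, Sárközy and Szemerédi [12] to approximate decompositions of dense graphs. Ehard and Joos [5] gave a shorter proof of that result. Allen, Böttcher, Hladký and Piguet [1] packed degenerate graphs into dense quasirandom graphs. These results need weaker quasirandomness than typicality, but they concern only dense graphs.

To my knowledge, the only previous proof of Theorem 1 is the original one, which takes up most of the 60-page preprint [6]. It embeds almost all vertices of all guests simultaneously, using the pseudorandom hypergraph matching theorem of [4]. Along the way it tracks candidacy hypergraphs and weight functions indexed by intersection patterns. It then undoes part of the embedding and completes it with reserved edges. The proofs in [1, 5, 11] also end with a completion phase that uses reserved edges.

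### 1.3. What is new

The main contribution is a short proof. It needs no hypergraph matching theorem, regularity, previous blow-up lemma, reserved edges or completion phase. It gives the following stronger statement directly.

**Theorem 2.** *For all $k\ge2$ and $\Delta\in\mathbb N$ there are $\gamma,C>0$ such that the following holds for all large $n$. Suppose that*
$$
n^{-\gamma}\le\varepsilon\le1/C,\qquad n^{-\gamma}\le d\le1,\qquad r\le e^{\log^3n},\qquad n/2\le|V_i|\le2n\ \text{ for all }i.
$$
*Let $G$ be $(\varepsilon,2\Delta,d)$-typical, and let $\mathcal H$ be a finite family of guests of maximum degree at most $\Delta$ with*
$$
\sum_{H\in\mathcal H}e_\rho(H)\le(1-C\varepsilon)\,dN_\rho\qquad\text{for all }\rho\in R. \tag{1}
$$
*Then, given at most $e^{\log^3n}$ $\Delta$-testers of each kind, there is a packing $\phi$ of $\mathcal H$ into $G$ for which they satisfy, respectively,*
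$$
\Big|W\cap\bigcap_j\phi(Y_j)\Big|=|W|\prod_j\frac{|Y_j|}{|V_i|}\pm C\varepsilon n, \tag{2}
$$
$$
\omega(\phi^{-1}(c))=(1\pm C\varepsilon)\frac{\|\omega\|}{\prod_j|V_{i_j}|}\pm\frac{\log^4n}{\varepsilon}. \tag{3}
$$

The loss is linear in $\varepsilon$, which may be polynomially small. No bound on $|\mathcal H|$ or on the degrees of $R$ is needed. For example, any family of $n$-vertex $k$-graphs with maximum degree at most $\Delta$ and at most $(1-Cn^{-\gamma})\binom nk$ edges in total packs into the complete $k$-graph on $n$ vertices.

*Proof of Theorem 1 from Theorem 2.* Take $\Delta=\lceil1/\alpha\rceil$ and $t=2\Delta$. There are finitely many $k\le1/\alpha$. Choose a constant $\varepsilon$ that is small enough in terms of $\alpha$ and the corresponding values of $\gamma$ and $C$. In particular, $d\ge n^{-\varepsilon}\ge n^{-\gamma}$.

In the partite case, $N_\rho\ge(1-\varepsilon)^kn^k$. In the non-partite case, typicality gives $e(G)\le(1+2\varepsilon)d\binom nk$. So (1) holds in both cases. Since $|V_i|=(1\pm\varepsilon)n$, the estimates (2) and (3) imply those of Theorem 1 for large $n$. ∎

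### 1.4. The method

The proof has two ideas.

**Blocks of increasing size.** To embed one guest, we cut it into independent sets, called blocks, and give each block a random target set of the same size. In a bounded number of rounds, we match the blocks onto their targets. The Birkhoff–von Neumann theorem supplies random matchings with the right one-vertex marginals. It gives no control of the correlations inside a block. However, the blocks in each round are much larger than those in earlier rounds, so every quantity we need is a sum of many small independent contributions.

**Reweighting.** We embed the guests one at a time into a weighted host. Used edges get weight zero, and the weight of every other edge is divided by its probability of surviving. Each weight is then an exact martingale, so the errors in the marginals of successive embeddings do not accumulate in the host.

Several ingredients have precedents. Embedding by rounds of random perfect matchings is due to Rödl and Ruciński [13]. Nearly uniform random embeddings are used for packing in [11], and guests are embedded one after another in [1]. Random partitions of the host into small pieces are used in [10]. Local corrections of weights, as in Lemma 3, are standard for fractional decompositions; see [2]. Dividing by survival probabilities is a familiar device in the semi-random method; see, for example, [7].

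## 2. Conventions and tools

Fix $k$ and $\Delta$, let $n$ be large, and let $V$ be as in Theorem 2. From now on, guests have maximum degree at most $\Delta$, and *star* means $2\Delta$-star. Put
$$
K=(k\Delta)^3,\qquad T=K^2,\qquad M=\big\lceil n^{1/((2k+2)T)}\big\rceil,\qquad D=M^{1/(4\Delta+3)}.
$$
Fix $\gamma=\gamma(k,\Delta)>0$ with $n^{2\gamma}\le D$. Implicit constants depend only on $k$ and $\Delta$. The constant $C$ is chosen last, large compared with all of them.

A quantity is *negligible* if it is at most $\exp(-\Omega(\log^4n))$. There are $\exp(O(\log^3n))$ vertices, stars and testers, so union bounds over these preserve negligibility.

A *weighting* is a function $w:\binom Vk\to\{0\}\cup[1,D]$. For a star $(i,\mathcal S)$ and $v\in V_i$, put
$$
w_{\mathcal S}(v)=\prod_{S\in\mathcal S}w(S\cup\{v\}),
$$
where a factor is read as $0$ if $v\in S$. We call $w$ *$\varepsilon$-typical* if, for every star $(i,\mathcal S)$, the average of $w_{\mathcal S}$ over $V_i$ is $1\pm\varepsilon$. The hypothesis on $G$ in Theorem 2 says exactly that $\mathbf 1_{E(G)}/d$ is $\varepsilon$-typical.

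We use three classical results.

**Birkhoff–von Neumann [3].** A nonnegative square matrix whose row and column sums all equal $1$ is a convex combination of permutation matrices.

**Hoeffding [9].** If $X$ is a sum of independent variables $\xi_j\in[0,b_j]$, then
$$
\mathbb P(|X-\mathbb EX|\ge h)\le2\exp\Big(-2h^2\Big/\sum_j b_j^2\Big).
$$
The same bound holds, with $b_j=b$, if the $\xi_j$ are sampled uniformly without replacement from a list of numbers in $[0,b]$.

**Freedman [8].** Let $\xi_1,\dots,\xi_\tau$ be adapted to a filtration, and let $\mathbb E_s$ denote expectation given the history before step $s$. If always $|\xi_s|\le b$ and $\sum_s\mathbb E_s|\xi_s|\le\mu$, then
$$
\mathbb P\Big(\Big|\sum_s(\xi_s-\mathbb E_s\xi_s)\Big|\ge h\Big)\le2\exp\Big(-\frac{h^2}{4b(\mu+h)}\Big).
$$
This is the usual inequality for a martingale with increments at most $2b$ in absolute value and total conditional variance at most $b\mu$.

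## 3. Random matchings with given marginals

**Lemma 3.** *Let $|B|=|B'|=m$ and $0\le\delta\le1/10$. Let $a:B\times B'\to[0,\infty)$ have all row and column sums $(1\pm\delta)m$. Suppose that $\sum_v a(x,v)a(y,v)\ge m/2$ for all distinct $x,y\in B$. Then there is a random bijection $\sigma:B\to B'$ with*
$$
\mathbb P(\sigma(x)=v)=(1\pm10\delta)\,a(x,v)/m\qquad\text{for all }x\in B,\ v\in B'.
$$

*Proof.* We normalise the columns, and then balance the rows by moving weight between each pair of them. Put
$$
c_v=\sum_x a(x,v),\qquad r_x=\sum_v\frac{a(x,v)}{c_v},\qquad b_{xy}=\sum_v a(x,v)a(y,v).
$$
Then $\sum_xr_x=m$. Each $r_x$ lies between $\frac{1-\delta}{1+\delta}$ and $\frac{1+\delta}{1-\delta}$, so $|r_x-r_y|\le4\delta/(1-\delta^2)$. Define
$$
P(x,v)=\frac{a(x,v)}m\bigg(\frac m{c_v}+\sum_{y\ne x}\frac{(r_y-r_x)\,a(y,v)}{b_{xy}}\bigg).
$$
Every column of $P$ sums to $1$, because the terms for $(x,y)$ and $(y,x)$ cancel. Row $x$ sums to $r_x+\frac1m\sum_y(r_y-r_x)=1$. The bracket differs from $1$ by at most
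$$
\frac{\delta}{1-\delta}+\frac{4\delta}{1-\delta^2}\cdot\frac{(1+\delta)m}{m/2}=\frac{9\delta}{1-\delta}\le10\delta\le1.
$$
In particular $P$ is nonnegative, and the Birkhoff–von Neumann theorem applies. ∎

## 4. Embedding one guest

Fix a guest $H$, with parts $X_1,\dots,X_r$. Two vertices are *neighbours* if they lie in a common edge, and distances refer to this relation. Let $N[U]$ consist of $U$ and all neighbours of its vertices.

Call $U\subseteq V(H)$ *local* if it is a single vertex or a nonempty subset of an edge. For any $U$, let $p(U)$ be the reciprocal of the number of placements of $U$. Given a weighting $w$ and a placement $u$ of $U$, put $z(u)=w(u(U))$ if $U$ is an edge, and $z(u)=1$ otherwise.

**Lemma 4.** *Let $1/D\le\varepsilon\le20^{-T-1}$, and let $w$ be an $\varepsilon$-typical weighting. There is a random placement $\phi$ of $V(H)$ that maps every edge to a set of positive weight and has the following properties.*

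**(a)** *If $u$ is a placement of a local set $U$, then $\mathbb P(\phi|_U=u)=(1+O(\varepsilon))\,z(u)\,p(U)$.*

**(b)** *If $u$ is a placement of a set $U$ of size $k+1$, then $\mathbb P(\phi|_U=u)=O(n^{-k-1/2})$.*

**(c)** *For any fixed $Y\subseteq X_i$ and $W\subseteq V_i$, except with negligible probability,*
$$|\phi(Y)\cap W|=|Y||W|/|V_i|+O(\varepsilon n).$$

*Proof.* Put $\delta_j=2\cdot20^j\varepsilon$ for $0\le j\le T$. Then $2\varepsilon\le\delta_j\le1/10$ and $\delta_j=O(\varepsilon)$.

### Step 1: Blocks

Join two vertices of $H$ if their distance is at most $3$. The resulting graph has maximum degree less than $K$, so it has a proper $K$-colouring. We modify this colouring to make its classes large.

For each $i$, let $\chi_i$ be a most frequent colour in $X_i$. Distribute the vertices of $X_i$ of that colour as evenly as possible among $K$ new colours $(\chi_i,1),\dots,(\chi_i,K)$, and uncolour the rest of $X_i$. This gives a proper partial colouring. Complete it greedily, using only the $K$ colours $(\chi_i,\cdot)$ on $X_i$. Rename the colours $1,\dots,T$.

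Every colour that occurs in $X_i$ now occurs there at least $\lfloor n/(2T)\rfloor\ge M^T$ times. So we can split the vertices of colour $j$ in each $X_i$ into *blocks* $B$ with
$$
M^j\le|B|\le2M^j.
$$
Let $B_x$ be the block containing $x$, and let $L_j$ be the set of vertices of colour at most $j$. If $U$ is local, the vertices of $N[U]$ are pairwise at distance at most $3$, and so have distinct colours.

### Step 2: The algorithm

*Round $0$.* Choose a uniformly random placement $\pi$ of $V(H)$. The set $\pi(B)$ will be the target of the block $B$. Abort unless, for every star $(i,\mathcal S)$ and every block $B\subseteq X_i$,
$$
\sum_{v\in\pi(B)}w_{\mathcal S}(v)=(1\pm2\varepsilon)|B|. \tag{4}
$$
By Hoeffding's inequality, each instance of (4) fails with probability at most $2\exp(-2\varepsilon^2M/D^{4\Delta})\le2e^{-2D}$. So round $0$ aborts with negligible probability.

*Round $j$, for $j=1,\dots,T$.* At this point $\phi$ is defined on $L_{j-1}$ and maps each earlier block bijectively onto its target. For $x$ of colour $j$ and $v\in\pi(B_x)$, put
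$$
\mathcal S_x=\{\phi(e\setminus\{x\}):e\in E(H),\ e\setminus L_{j-1}=\{x\}\},\qquad a(x,v)=w_{\mathcal S_x}(v).
$$
Thus $a(x,v)$ is the product of the weights of the edges that would be completed by mapping $x$ to $v$. Abort unless, for every block $B$ of colour $j$ and every $v\in\pi(B)$,
$$
\sum_{x\in B}a(x,v)=(1\pm\delta_{j-1})|B|. \tag{5}
$$

Distinct $x,y\in B$ have no common neighbour. Hence $\mathcal S_x\cap\mathcal S_y=\emptyset$, and $a(x,v)a(y,v)=w_{\mathcal S_x\cup\mathcal S_y}(v)$. So (4) and (5) give all the hypotheses of Lemma 3 on $B\times\pi(B)$. Use that lemma to choose $\phi:B\to\pi(B)$, independently for the different blocks of colour $j$. Given the earlier rounds,
$$
\mathbb P(\phi(x)=v)=(1\pm10\delta_{j-1})\,a(x,v)/|B_x|\qquad\text{for }v\in\pi(B_x). \tag{6}
$$

If the algorithm never aborts, then $\phi$ is a placement of $V(H)$. Every edge $e$ is mapped to a set of positive weight, because $a(x,\phi(x))>0$ for the vertex $x\in e$ of largest colour.

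### Step 3: An approximate martingale

Say that a placement $u$ of $U$ *fits* if $u(x)\in\pi(B_x)$ for all $x\in U$. Let $U$ be local, and suppose that $u$ fits. After round $j$, let $\psi_j$ be the map that equals $\phi$ on $L_j$ and $u$ on $U\setminus L_j$. It is injective, because $\phi(L_j)=\pi(L_j)$ and $u$ fits. Define
$$
E_j=\{e\in E(H):\emptyset\ne e\setminus L_j\subseteq U\},
$$
$$
Z_j(u)=\prod_{x\in U\cap L_j}\Big(|B_x|\,\mathbf 1[\phi(x)=u(x)]\Big)\prod_{e\in E_j}w(\psi_j(e)).
$$
This is a rescaled prediction of the event $\phi|_U=u$. Its first and last values are
$$
Z_0(u)=z(u),\qquad Z_T(u)=\mathbf 1[\phi|_U=u]\prod_{x\in U}|B_x|. \tag{7}
$$

**Claim 1.** *Condition on a history of rounds $0,\dots,j-1$ for which round $j$ is reached and does not abort. Then $Z_j(u)$ depends only on the image of the vertex of colour $j$ in $N[U]$, if there is one, and*
$$
\mathbb E Z_j(u)=(1\pm12\delta_{j-1})Z_{j-1}(u).
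$$

*Proof.* All edges of $E_{j-1}\cup E_j$ lie inside $N[U]$. If $N[U]$ has no vertex of colour $j$, then $Z_j(u)=Z_{j-1}(u)$. Otherwise it has exactly one, say $y$.

Suppose that $y\in U$. Then $E_j$ is obtained from $E_{j-1}$ by removing the edges $e$ with $e\setminus L_{j-1}=\{y\}$. So, for a number $Q$ determined by the history,
$$
Z_{j-1}(u)=Q\,a(y,u(y)),\qquad Z_j(u)=Q\,|B_y|\,\mathbf 1[\phi(y)=u(y)].
$$
The claim follows from (6).

Suppose that $y\notin U$. Then $E_{j-1}$ consists of the edges of $E_j$ that avoid $y$. Hence
$$
Z_j(u)=Z_{j-1}(u)\,w_{\mathcal S}(\phi(y)),\qquad\text{where }\ \mathcal S=\{\psi_{j-1}(e\setminus\{y\}):y\in e\in E_j\}.
$$
The edges that define $\mathcal S_y$ lie inside $L_j$, and those that define $\mathcal S$ do not. Since $\psi_{j-1}$ is injective, $\mathcal S\cap\mathcal S_y=\emptyset$. By (6) and (4),
$$
\mathbb E\,w_{\mathcal S}(\phi(y))=\frac{1\pm10\delta_{j-1}}{|B_y|}\sum_{v\in\pi(B_y)}w_{\mathcal S\cup\mathcal S_y}(v)=(1\pm10\delta_{j-1})(1\pm2\varepsilon)=1\pm12\delta_{j-1}.
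$$
This proves the claim. ∎

### Step 4: Concentration

Write $Z_j(x,v)$ for $Z_j(u)$ when $U=\{x\}$ and $u(x)=v$. Then $Z_0(x,v)=1$, and $Z_j(x,v)\le D^\Delta$ as long as $x\notin L_j$.

**Claim 2.** *Condition on a choice of $\pi$ satisfying (4). Let $0\le\ell\le T$, $Y\subseteq V(H)$ and $m\ge\max\{|Y|,M^{\ell+1}\}$. For each $x\in Y$, fix numbers $\beta(x,v)\ge0$ with $\sum_{v\in\pi(B_x)}\beta(x,v)\le1$, and put*
$$
F_j(x)=\sum_{v\in\pi(B_x)}\beta(x,v)Z_j(x,v),\qquad F_j=\sum_{x\in Y}F_j(x).
$$
*Suppose that always $F_j(x)\le D^\Delta$ for $j\le\ell$. Then the probability that round $\ell$ is completed and $|F_\ell-F_0|>\delta_\ell m$ is negligible.*

*Proof.* Let $1\le j\le\ell$, and condition on a history as in Claim 1. Then $\mathbb EF_j=(1\pm12\delta_{j-1})F_{j-1}$.

Group the vertices $x\in Y$ according to the block that contains the vertex of colour $j$ in $N[\{x\}]$. If there is no such vertex, $F_j(x)$ is already determined. By Claim 1, the groups contribute independently to $F_j$. Each group has at most $2k\Delta M^j$ members, and the group sizes sum to at most $m$. Hoeffding's inequality gives
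$$
\mathbb P\big(|F_j-\mathbb EF_j|\ge\varepsilon m\big)\le2\exp\Big(-\frac{2\varepsilon^2m^2}{2k\Delta M^j\,m\,D^{2\Delta}}\Big)\le2\exp\Big(-\frac{\varepsilon^2M}{k\Delta D^{2\Delta}}\Big),
$$
which is negligible.

We may therefore assume that $F_j=(1\pm12\delta_{j-1})F_{j-1}\pm\varepsilon m$ in every completed round $j$ with $1\le j\le\ell$. Since $F_0\le m$, induction on $j$ gives
$$
|F_j-F_0|\le\big(\delta_{j-1}+12\delta_{j-1}(1+\delta_{j-1})+\varepsilon\big)m\le\delta_jm.
$$
This proves the claim. ∎

### Step 5: Conclusion

*The algorithm rarely aborts.* Let $B$ be a block of colour $j$, and let $v\in\pi(B)$. For $x\in B$ we have $Z_{j-1}(x,v)=a(x,v)$. Apply Claim 2 with $\ell=j-1$, $Y=B$ and $m=|B|$, taking $\beta(x,v)=1$ and all other coefficients zero. Then $F_0=|B|$, and $F_{j-1}$ is the sum in (5). So the probability that round $j$ is reached and (5) fails for $B$ and $v$ is negligible. By a union bound, the algorithm aborts with negligible probability.

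The random placement in the lemma is the output of the algorithm, conditioned on not aborting. This conditioning changes probabilities only negligibly. It remains to estimate the three probabilities for the unconditioned algorithm.

*Proof of (c).* Apply Claim 2 with $\ell=T$, $m=2n$ and $\beta(x,v)=\mathbf 1[v\in W]/|B_x|$. Before $x$ is embedded we have $F_j(x)\le D^\Delta$, and afterwards $F_j(x)=\mathbf 1[\phi(x)\in W]$. So the claim applies, and $F_T=|\phi(Y)\cap W|$. By Hoeffding's inequality, except with negligible probability over $\pi$,
$$
F_0(x)=\frac{|W\cap\pi(B_x)|}{|B_x|}=\frac{|W|}{|V_i|}\pm\varepsilon\qquad\text{for all }x\in Y.
$$
Summing over $x\in Y$ proves (c).

*Proof of (b).* Let $u$ be a placement of any set $U$. Summing over the possible preimages $\pi^{-1}(u(x))\in B_x$ gives
$$
\mathbb P(u\text{ fits})\le p(U)\prod_{x\in U}|B_x|, \tag{8}
$$
with equality if the blocks $B_x$, for $x\in U$, are distinct. If $\phi|_U=u$, then $u$ fits. For $|U|=k+1$, the right side of (8) is $O((M^T/n)^{k+1})=O(n^{-k-1/2})$.

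*Proof of (a).* Set $Z_j(u)=0$ if $u$ does not fit or round $j$ is not completed. These variables are at most $n^{O(1)}$, and aborting has negligible probability. So Claim 1, applied for $j=1,\dots,T$, gives
$$
\mathbb EZ_T(u)=(1+O(\varepsilon))\,z(u)\,\mathbb P(u\text{ fits})
$$
up to a negligible additive error. Since $U$ is local, equality holds in (8). Together with (7), this gives (a) up to a negligible additive error.

If $z(u)=0$, the output never extends $u$, and (a) is exact. Otherwise $z(u)p(U)\ge(2n)^{-k}$, and the additive error is absorbed into the factor $1+O(\varepsilon)$. This proves Lemma 4. ∎

## 5. Proof of Theorem 2

Enumerate the guests as $H_1,\dots,H_\tau$. For a $k$-set $g\subseteq V$ of type $\rho$, put $\lambda_s(g)=e_\rho(H_s)/N_\rho$. This is the probability that a uniformly random placement of $V(H_s)$ maps some edge onto $g$. We have $e_\rho(H_s)\le2\Delta n$ and $N_\rho=\Theta(n^k)$. Together with (1), this gives
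$$
\lambda_s(g)=O(1/n),\qquad\sum_s\lambda_s(g)\le(1-C\varepsilon)d. \tag{9}
$$

### The process

Start with $w_0=\mathbf 1_{E(G)}/d$. For $s=1,\dots,\tau$, do the following.

If $w_{s-1}$ is not $2\varepsilon$-typical, *stop*, and keep the weights unchanged from then on. Otherwise choose a placement $\phi_s$ of $V(H_s)$ by Lemma 4, applied with $w_{s-1}$ and $2\varepsilon$. Call $g$ *used* in step $s$ if it is an edge of $\phi_s(H_s)$. Let $q_s(g)$ be the probability of this event, given the earlier steps. Set
$$
w_s(g)=w_{s-1}(g)\,\frac{\mathbf 1[g\text{ is not used in step }s]}{1-q_s(g)}.
$$

Only sets of positive weight are used, and a used set has weight zero from then on. So if the process never stops, the maps $\phi_s$ form a packing of $\mathcal H$ into $G$.

### The weights stay bounded

We check by induction that each $w_s$ takes values in $\{0\}\cup[1,D]$, as Lemma 4 requires. This holds for $w_0$. Summing Lemma 4(a) over all placements of edges of $H_s$ onto $g$ gives
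$$
q_s(g)\le(1+C_1\varepsilon)\,w_{s-1}(g)\,\lambda_s(g) \tag{10}
$$
for some $C_1=C_1(k,\Delta)$. In particular $q_s(g)=O(D/n)<1$, so $w_s$ is well defined.

Suppose that $w_s(g)>0$. Then $w_s(g)\ge w_{s-1}(g)\ge1$. Also, by (10),
$$
\frac1{w_s(g)}=\frac{1-q_s(g)}{w_{s-1}(g)}\ge\frac1{w_{s-1}(g)}-(1+C_1\varepsilon)\lambda_s(g).
$$
Sum this over the steps so far, and use (9) and $C\ge C_1+1$. We obtain
$$
\frac1{w_s(g)}\ge d-(1+C_1\varepsilon)(1-C\varepsilon)d\ge\varepsilon d\ge\frac1D.
$$

### The weights stay typical

We first bound the probability of using two intersecting sets. If $g\ne g'$ and $g\cap g'\ne\emptyset$, then, given the earlier steps,
$$
\mathbb P(g\text{ and }g'\text{ are both used in step }s)=O\big(\lambda_s(g)\,n^{-1/2}\big). \tag{11}
$$
To see this, fix $v'\in g'\setminus g$. If both sets are used, then $\phi_s^{-1}(g)$ is an edge with the same type $\rho$ as $g$, and $\phi_s^{-1}(v')$ is a neighbour of one of its vertices. This leaves $O(e_\rho(H_s))$ possibilities for the restriction of $\phi_s^{-1}$ to $g\cup\{v'\}$. Each has probability $O(n^{-k-1/2})$ by Lemma 4(b), which proves (11).

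Now fix a star $(i,\mathcal S)$, and put
$$
A_s=\sum_{v\in V_i}(w_s)_{\mathcal S}(v),\qquad\Lambda_s=\sum_{S\in\mathcal S}\lambda_s(S\cup\{v\}).
$$
In the second sum, $v$ is any vertex of $V_i\setminus\bigcup\mathcal S$; the choice does not matter. By (9), $\Lambda_s=O(1/n)$ and $\sum_s\Lambda_s\le2\Delta$.

Condition on a history for which step $s$ is carried out, so that $A_{s-1}=O(n)$. Each nonzero term of $A_{s-1}$ is multiplied in step $s$ by
$$
f_v=\frac{\mathbf 1[\text{no }S\cup\{v\}\text{ with }S\in\mathcal S\text{ is used in step }s]}{\prod_{S\in\mathcal S}\big(1-q_s(S\cup\{v\})\big)}.
$$
Put $Q_v=\sum_{S\in\mathcal S}q_s(S\cup\{v\})$. By (10), $Q_v=O(D\Lambda_s)$.

By the Bonferroni inequalities and (11), the numerator of $f_v$ has expectation $1-Q_v+O(\Lambda_sn^{-1/2})$. The denominator is $1-Q_v+O(Q_v^2)$, and $Q_v^2=O(D^2\Lambda_s/n)=O(\Lambda_sn^{-1/2})$. Hence
$$
\mathbb E_sf_v=1+O(\Lambda_sn^{-1/2}),\qquad\mathbb E_s|f_v-1|=O(D\Lambda_s).
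$$

Each $S\in\mathcal S$ lies in at most $\Delta$ edges of $\phi_s(H_s)$. So $f_v=0$ for at most $2\Delta^2$ vertices $v$, and each of these contributes at most $D^{2\Delta}$ to $A_{s-1}$. For every other $v$ we have $f_v=1+O(D/n)$. Therefore the increments $\xi_s=A_s-A_{s-1}$ satisfy
$$
|\xi_s|=O(D^{2\Delta}),\qquad\mathbb E_s|\xi_s|=O(Dn\Lambda_s),\qquad|\mathbb E_s\xi_s|=O(\sqrt n\,\Lambda_s).
$$
These bounds also hold after the process has stopped, when $\xi_s=0$.

The total drift $\sum_s|\mathbb E_s\xi_s|$ is $O(\sqrt n)$, which is less than $\varepsilon n/4$. Apply Freedman's inequality with $b=O(D^{2\Delta})$, $\mu=O(Dn)$ and $h=\varepsilon n/4$. It gives
$$
\mathbb P\big(|A_\tau-A_0|>\varepsilon n/2\big)\le2\exp\big(-\Omega(\varepsilon^2n/D^{2\Delta+1})\big),
$$
which is negligible.

We have $A_0=(1\pm\varepsilon)|V_i|$ and $|V_i|\ge n/2$. By a union bound over the stars, $w_\tau$ is $2\varepsilon$-typical except with negligible probability. In that event the process never stopped, since stopping freezes a weighting that is not $2\varepsilon$-typical.

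### Set testers

Let $(W,Y_1,\dots,Y_m)$ be a set tester with $W\subseteq V_i$, indexed in the order in which its guests are embedded. Put $W_0=W$ and $W_j=W_{j-1}\cap\phi(Y_j)$.

The set $W_{j-1}$ is determined before the guest containing $Y_j$ is embedded. So by Lemma 4(c), except with negligible probability,
$$
|W_j|=|W_{j-1}|\,\frac{|Y_j|}{|V_i|}+O(\varepsilon n)\qquad\text{for }j=1,\dots,m.
$$
Since $m\le\Delta$ and $|Y_j|\le|V_i|$, this gives (2).

### Vertex testers

Let $(\omega,c)$ be a vertex tester, and put $\mu=\|\omega\|/\prod_j|V_{i_j}|$. Let
$$
\xi_s=\omega\big(\phi_s^{-1}(c_1),\dots,\phi_s^{-1}(c_m)\big)\in[0,\Delta],
$$
with $\xi_s=0$ if the process has stopped.

A tuple of positive weight forms a local set $U$ of size less than $k$. For such a set, $z(u)=1$ and $p(U)=(1+O(1/n))/\prod_j|V_{i_j}|$. By Lemma 4(a), the sum $\sum_s\mathbb E_s\xi_s$ is always $O(\mu)$, and it equals $(1+O(\varepsilon))\mu$ if the process never stops.

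Apply Freedman's inequality with $h=\varepsilon\mu+\varepsilon^{-1}\log^4n$. Since $\mu\le h/\varepsilon$, the failure probability is at most $2\exp(-\Omega(\varepsilon h))$, which is negligible. This gives (3).

By a union bound over the testers, with probability $1-o(1)$ the process produces a packing that satisfies (2) and (3) for all of them. This proves Theorem 2, and with it Theorem 1. ∎
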